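\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\n}[1]{\Vert #1\Vert}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[Distortion of Hilbert balls]{The distortion of balls in Hilbert
geometries grows with optimal exponent $(n-1)/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every ball of radius $R\ge1$ in an $n$-dimensional Hilbert
geometry embeds in Euclidean $\R^n$ with bilipschitz distortion at most
$\exp\bigl(\frac{n-1}{n}R+O_n(R^{2/3})\bigr)$. The exponent $\frac{n-1}{n}$
is optimal. We also show that the distortion of all balls of a given geometry
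grows exponentially, and that the bottom of its spectrum is positive, unless a
simplex is a limit of projective images of the domain. This proves a
conjecture of Vernicos.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how far from Euclidean a ball of a Hilbert geometry
can be. Colbois and Vernicos \cite{CV2} proved that balls of radius $1$ are
bilipschitz to subsets of $\R^n$, with a constant depending only on the
dimension. We find the exact exponential rate at which the best constant grows
with the radius. They applied their theorem to show that Gromov hyperbolicity
forces the bottom of the spectrum to be positive, and they showed that the
converse fails in dimension three. We replace hyperbolicity by a condition
which is necessary and sufficient in every dimension.

We first fix the notation. Let $\cC\subset\R^n$, $n\ge2$, be a nonempty bounded
open convex set, and let $|\cdot|$ be the Euclidean norm. If a line meets
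$\partial\cC$ at $a$ and $b$ and carries $a,p,q,b$ in this order, the Hilbert
distance is
\[
d_\cC(p,q)=\frac12\log\frac{|q-a|\,|p-b|}{|p-a|\,|q-b|}.
\]
It is the length distance of the Finsler norm
$\n{v}_{\cC,x}=\frac12(1/t_++1/t_-)$, where $t_\pm>0$ and
$x\pm t_\pm v\in\partial\cC$. Segments are geodesics, the open balls $B(p,R)$
are convex, and projective maps are isometries. The Hilbert measure $\mu_\cC$
is the $n$-dimensional Hausdorff measure of $d_\cC$. The bottom of the spectrum
and the Cheeger constant are
\[
\lambda_1(\cC)=\inf_f\frac{\int(\n{df}_\cC^*)^2\,d\mu_\cC}{\int f^2\,d\mu_\cC},
\qquad
I^\infty(\cC)=\inf_U\frac{\mathcal H^{n-1}(\partial U)}{\mu_\cC(U)},
\]
where $f\ne0$ is Lipschitz with compact support, $U$ is a relatively compact
open set with smooth boundary, and $\mathcal H^{n-1}$ is taken for $d_\cC$.

\begin{defi}
Let $D_\cC(p,R)$ be the infimum of $b/a$ over all maps
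$F\colon B(p,R)\to\R^n$ and all $a,b>0$ such that
\[
a\,d_\cC(x,y)\le|F(x)-F(y)|\le b\,d_\cC(x,y)\qquad(x,y\in B(p,R)).
\]
Let $D_n(R)$ be the supremum of $D_\cC(p,R)$ over all $\cC\subset\R^n$ and
$p\in\cC$.
\end{defi}

The main theorem of \cite{CV2} says that $D_n(1)<\infty$. We prove the
following.

\begin{theo}\label{main}
For every $n\ge2$ there is $C=C(n)$ such that, for all $R\ge1$,
\[
\frac1{CR}\exp\Bigl(\frac{n-1}{n}R\Bigr)\le D_n(R)\le
\exp\Bigl(\frac{n-1}{n}R+CR^{2/3}\Bigr).
\]
In particular $\frac1R\log D_n(R)\to\frac{n-1}n$ as $R\to\infty$.
\end{theo}

The finiteness of $D_n(R)$ for each $R$ also follows from Benz\'ecri's
compactness theorem \cite{Bz}. Later work on the local geometry compares the
Hilbert metric with the Blaschke metric \cite{BH}, and balls of bounded radius
with Macbeath regions and ellipsoids \cite{VW,AM}. On the large scale, the
geometries that are bilipschitz to $\R^n$ are those of polytopes
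\cite{Be,V2}, and the volume entropy is at most $n-1$ \cite{Th,VW}.
Theorem~\ref{main} implies this entropy bound, by \eqref{vol} below. As far as
we know, the upper bound is new even for hyperbolic space, where normal
coordinates give $\sinh R/R$. A discrete relative is the embedding of
unweighted trees with $N$ vertices in the plane with distortion $O(\sqrt N)$
\cite{BMMV}. We do not determine the subexponential factor in
Theorem~\ref{main}.

For a fixed radius the optimal order in $n$ is $\sqrt n$. This is elementary,
and we record it to complete the picture.

\begin{prop}\label{small}
For all $R>0$ we have $\sqrt n\le D_n(R)\le e^{2R}\sqrt n$.
\end{prop}

We then turn to individual geometries. Call a bounded open convex set a
\emph{projective limit} of $\cC$ if it is a Hausdorff limit of projective
images of $\cC$.

\begin{theo}\label{dicho}
Let $(\cC,d_\cC)$ be a Hilbert geometry of dimension $n$.
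\begin{enumerate}
\item If a simplex is a projective limit of $\cC$, then
$\lambda_1(\cC)=I^\infty(\cC)=0$, and $\inf_pD_\cC(p,R)\le\sqrt n$ for every
$R$.
\item Otherwise $\lambda_1(\cC)>0$ and $I^\infty(\cC)>0$, and for all $p\in\cC$
and $R\ge1$
\[
D_\cC(p,R)\ge\frac{(1+\lambda_1(\cC))^{R/n}}{C(n)\,R}.
\]
\end{enumerate}
\end{theo}

Vernicos \cite{V1} proved that $\lambda_1(\cC)=0$, $I^\infty(\cC)=0$ and the
amenability of $\cC$ are equivalent, and that they hold if a polytope is a
projective limit of $\cC$. He conjectured the converse
\cite[Conjecture~1]{V1}, which was known for $n=2$ by \cite{CV1}.
Theorem~\ref{dicho} settles it.

\begin{coro}
A Hilbert geometry is amenable if and only if a polytope is a projective limit
of its domain.
\end{coro}

Since $\delta$-hyperbolicity passes to projective limits and fails for the
simplex, Theorem~\ref{dicho} also contains the positivity of $\lambda_1$ and
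$I^\infty$ for Gromov hyperbolic geometries proved in \cite{CV2}.

Theorem~\ref{main} is proved in Section~2, Proposition~\ref{small} in
Section~3, and Theorem~\ref{dicho} in Section~4.

\section{Proof of Theorem \ref{main}}

The letter $C$ denotes positive constants which depend only on $n$ and may
change from line to line. A smooth map $F$ has \emph{stretch in $[a,b]$}, for
given metrics on its source and target, if $dF$ multiplies the length of every
tangent vector by a factor in $[a,b]$.

The lower bound is a volume count. An embedding with constants $a=1$ and $b$
does not decrease Hausdorff measure, and its image lies in a Euclidean ball of
radius $bR$. If $\omega_n$ is the volume of the Euclidean unit ball, this gives
\begin{equation}\label{vol}
\mu_\cC(B(p,R))\le\omega_n\bigl(R\,D_\cC(p,R)\bigr)^n .
\end{equation}
For an ellipsoid the left side is $n\omega_n\int_0^R\sinh^{n-1}t\,dt$, which
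proves the lower bound.

For the upper bound, the idea is to cut the ball into shells of width $T$ and
to fold each shell into a collar of the previous one. In Step~1 we introduce
polar coordinates. In Step~2 we match consecutive spheres so that lengths grow
by at most $e^{T}$, up to a constant; radial projection only gives $e^{2T}$.
In Steps~3 and~4 we fold, which reduces the loss from $e^T$ to about
$e^{(n-1)T/n}$. In Step~5 we compose these maps.

Several devices are borrowed. Step~1 uses the calculus of self-concordant
barriers \cite{NN}. Step~2 is a local version of Dudley's parametrisation of a
convex surface by an outer surface \cite{Du}. Folding at successively finer
scales goes back to Nash \cite{Na}, and the staggered covers of Step~4 are those
of Ostrand \cite{Os}.

\subsection*{Step 1: Dual coordinates}

We use the following results. A \emph{proper cone} is a nonempty open convex
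cone in $\R^{n+1}$ containing no line. Such cones are given the Hausdorff
topology of their projectivisations.

\begin{theo}\label{CY}\leavevmode
\begin{enumerate}
\item \textup{(Cheng--Yau \cite{CY}; see \cite{Hi} for this form.)} Every proper
cone $V$ carries a unique smooth function $P=P_V$ with positive definite
Hessian such that $\det D^2P=e^{2P}$ and $P\to+\infty$ at $\partial V$. It
satisfies $P_{LV}(Lx)=P_V(x)-\log|\det L|$ for $L\in GL_{n+1}(\R)$. In
particular $P(tx)=P(x)-(n+1)\log t$.
\item \textup{(Benoist--Hulin \cite[\S3]{BH}.)} The derivatives of every order
of $P_V$ at $x$ depend continuously on the pair $(V,x)$, $x\in V$.
\item \textup{(Benz\'ecri \cite{Bz}.)} The group $GL_{n+1}(\R)$ acts cocompactly
on these pairs.
\end{enumerate}
\end{theo}

In \cite{CY,BH} the unknown is the convex solution of
$\det D^2u=(-u)^{-n-2}$ on $\cC$ that vanishes on $\partial\cC$. Up to an
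additive constant, $P(tx,t)=-(n+1)\log(-tu(x))$. By invariance and compactness,
\begin{equation}\label{jets}
|D^jP_x(v,\dots,v)|\le C\,\bigl(D^2P_x(v,v)\bigr)^{j/2},\qquad 1\le j\le4 .
\end{equation}

\begin{lemm}\label{dual}
For every $\cC$ and $p\in\cC$ there is a smooth function $\varphi$ on Euclidean
$\R^n$, with positive definite Hessian $A(\theta)$, such that the metric
$\n v_\theta^2=\langle A(\theta)v,v\rangle$ has the following properties for all
$\theta,v\in\R^n$ and $\lambda\ge1$.
\begin{enumerate}
\item[(a)] There is a diffeomorphism $\cC\to\R^n$, with stretch in $[1/C,C]$ from
the Hilbert metric to this metric, which sends $B(p,R)$ into
$\{|\theta|\le Ce^{2R}\}$ for every $R$.
\item[(b)] $D^3\varphi_\theta$ and $D^4\varphi_\theta$ have norm at most $C$ for
$\n\cdot_\theta$.
\item[(c)] $\n\theta_\theta\le C$, \ $\n v_\theta\le C|v|$, \ and
$|v|\le C(1+|\theta|)\n v_\theta$.
\item[(d)] $C^{-1}\n v_\theta\le\n{\lambda v}_{\lambda\theta}\le
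C\lambda\n v_\theta$.
\item[(e)] The vector
$X(\theta)=A(\theta)^{-1}\bigl(\nabla\varphi(\lambda\theta)-\nabla\varphi(\theta)\bigr)$
satisfies $\n{X(\theta)}_\theta\le C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $V$ be the cone over $\cC$, and view $p$ as a point of $V$. Let $\cC'$ be
the section of $V$ by the hyperplane $p+\ker dP_p$. By \eqref{jets}, a multiple
$f$ of $P|_{\cC'}$, with a factor depending only on $n$, satisfies
\[
|D^3f_x(v,v,v)|\le2|v|_x^3,\qquad df_x(v)^2\le\nu|v|_x^2,
\]
where $|v|_x^2=D^2f_x(v,v)$ and $\nu=\nu(n)$. Along a line, the function
$\gamma(s)=f(x+sv)$ therefore satisfies $|((\gamma'')^{-1/2})'|\le1$ and
$\gamma''\ge\gamma'^2/\nu$. Since $f\to\infty$ at $\partial\cC'$, integration
gives
\begin{equation}\label{dikin}
|v|_x<1\ \Rightarrow\ x+v\in\cC',\qquad\quad
df_x(z-x)\le\nu\quad(x,z\in\cC').
\end{equation}
Take $v=z-x$ and $\alpha=|v|_x$. Then $\gamma''(s)\ge\alpha^2/(1+s\alpha)^2$, so
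$\gamma'(\frac12)-\gamma'(0)\ge\alpha^2/(2+\alpha)\ge\alpha-2$. Also
$\gamma'(\frac12)\le2\nu$, by \eqref{dikin} at the midpoint. With
$\kappa=2\nu+2$ we obtain
\begin{equation}\label{K}
|z-x|_x\le\kappa+df_x(x-z)\qquad(x,z\in\cC').
\end{equation}
Apply this to $z=x'\pm v$ with $|v|_{x'}<1$ and add. The result is
\begin{equation}\label{K2}
|v|_x\le\bigl(\kappa+df_x(x-x')\bigr)|v|_{x'}\qquad(x,x'\in\cC').
\end{equation}

Take $p$ as origin and $|\cdot|_p$ as Euclidean norm. Since $df_p=0$,
\eqref{dikin} and \eqref{K} show that $\cC'$ lies between the balls of radii $1$
and $\kappa$. So $\cC'$ is a bounded section of $V$, hence a projective image of
$\cC$, and we may assume $\cC=\cC'$. The map $x\mapsto\theta=\nabla f(x)$ is a
diffeomorphism onto $\R^n$. Let $\varphi$ be the Legendre transform of $f$. Then
$x=\nabla\varphi(\theta)$ and $A(\theta)=(D^2f_x)^{-1}$. Thus $\n\cdot_\theta$ is
the dual norm of $|\cdot|_x$, and $\nabla f$ is an isometry between the two
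metrics.

(a) By \eqref{dikin} both exit times $t_\pm$ are at least $1/|v|_x$. By
\eqref{K}, the one on a side where $df_x\ge0$ is at most $\kappa/|v|_x$. Hence
\begin{equation}\label{hilb}
\n v_{\cC,x}\le|v|_x\le2\kappa\n v_{\cC,x}.
\end{equation}
If $x\in B(p,R)$, write $x=tz$ with $z\in\partial\cC$ and $t\ge0$. Then
$1-t\ge e^{-2R}$, so by convexity $\cC$ contains the open Euclidean ball of
radius $e^{-2R}$ about $x$. Now \eqref{dikin} gives $|\theta|\le\nu e^{2R}$.

(b) Differentiate $\nabla\varphi\circ\nabla f=\mathrm{id}$ in coordinates
orthonormal for $|\cdot|_x$, and use \eqref{jets}.

(c) The first inequality is $df_x(v)^2\le\nu|v|_x^2$. The others are dual to
\eqref{K2}, with one of the two points equal to $p$.

(d), (e) Let $x'=\nabla\varphi(\lambda\theta)$. By \eqref{dikin} at $x$ and at
$x'$, we have $|\langle\theta,x-x'\rangle|\le\nu$. So \eqref{K2} gives
$|v|_x\le C|v|_{x'}$ and $|v|_{x'}\le C\lambda|v|_x$, which is dual to (d).
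Finally \eqref{K} gives $\n{X(\theta)}_\theta=|x'-x|_x\le C$.
\end{proof}

We note two consequences. Integrating (b), the norms $\n\cdot_\theta$ and
$\n\cdot_{\theta'}$ agree up to a factor $2$ when
$\n{\theta'-\theta}_\theta\le1/C$. Next, if $|\theta|\ge1$, $v\perp\theta$ and
$c\in\R$, then $|c||\theta|\le|v+c\theta|$, so (c) yields
\begin{equation}\label{trans}
C^{-1}\bigl(\n v_\theta+|c|\bigr)\le\n{v+c\theta}_\theta\le
C\bigl(\n v_\theta+|c|\bigr).
\end{equation}

\subsection*{Step 2: Matching two spheres}

Let $S$ be the Euclidean unit sphere. For $\rho\ge1$, define a metric on $S$ by
$h_\rho(v,v)=\n{\rho v}_{\rho u}^2$ for $v\in T_uS$. Inequalities between
Riemannian metrics are inequalities of quadratic forms.

\begin{defi}
A pair $(g,g')$ of Riemannian metrics on $S$ is \emph{$\delta$-flat} if, for
every $z\in S$, there is a chart defined on the $g$-ball of radius $\delta$
about $z$ in which each of $g,g'$ lies between $\frac14$ and $4$ times its value
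at $z$.
\end{defi}

\begin{lemm}\label{match}
There is $C_1=C_1(n)\ge1$ with the following property. For $\rho\ge1$ and
$\lambda\ge2$ there is a smooth isotopy $(\psi_t)_{0\le t\le1}$ of $S$, with
$\psi_0=\mathrm{id}$, such that
\begin{enumerate}
\item[(a)] for the metric $h_\rho$, each $\psi_t$ has stretch in
$[1/C,C\lambda]$, and $\partial_t\psi_t$ has length at most $C$;
\item[(b)] $(C_1\lambda)^{-1}h_{\lambda\rho}\le\psi_1^*h_\rho\le
C_1h_{\lambda\rho}$;
\item[(c)] the pair $(\psi_1^*h_\rho,h_{\lambda\rho})$ is $\lambda^{-C}$-flat.
\end{enumerate}
\end{lemm}

\begin{proof}
Identify $S$ with $\{|\theta|=\rho\}$. The two metrics become
$\n v_\theta^2$ and $\n{\lambda v}_{\lambda\theta}^2$. The derivative of the
field $X$ of Lemma~\ref{dual}(e) is $DX=B+Z$, where
\[
B=\lambda A(\theta)^{-1}A(\lambda\theta),\qquad
Zv=-v-A(\theta)^{-1}(\partial_vA)(\theta)X .
\]
By Lemma~\ref{dual}(b),(e), $\n{Zv}_\theta\le C\n v_\theta$. For the scalar
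product $(\cdot,\cdot)_\theta$ of $\n\cdot_\theta$, the operator $B$ is
self-adjoint and positive, with
\begin{equation}\label{B}
(Bv,v)_\theta=\lambda^{-1}\n{\lambda v}_{\lambda\theta}^2 .
\end{equation}
By Lemma~\ref{dual}(d) its norm is at most $C\lambda$. Since
$\n{Bv}_\theta^2\le\n B\,(Bv,v)_\theta$, we get
\begin{equation}\label{B2}
\n{Bv}_\theta\le C\n{\lambda v}_{\lambda\theta},\qquad\text{and in particular}
\quad\n{B\theta}_\theta\le C .
\end{equation}

Let $\eta=\eta(n)>0$ be small. Put $s=t\eta$, $\theta_1=\theta+sX(\theta)$ and
$\psi_t(\theta)=\rho\,\theta_1/|\theta_1|$. By Lemma~\ref{dual}(c),(e),
$|X|\le C\rho$. Hence $|\theta_1|/\rho=1+O(\eta)$ and
$\n{\partial_t\psi_t(\theta)}_\theta\le C\eta$. So the norms at $\theta$ and at
$\psi_t(\theta)$ agree up to a factor $2$.

Let $v\perp\theta$ and $w=v+s(B+Z)v$. Then
\[
d\psi_t(v)=\frac\rho{|\theta_1|}(w-c\theta_1),\qquad
c=\frac{\langle w,\theta_1\rangle}{|\theta_1|^2}.
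\]
We have $|c|\le C|w|/\rho\le C\n w_\theta$. With \eqref{B2} and
Lemma~\ref{dual}(d), this gives
\begin{equation}\label{up}
\n{w-c\theta_1}_\theta\le C\n w_\theta\le C\n{\lambda v}_{\lambda\theta}.
\end{equation}
For the opposite bound, write
\[
w-c\theta_1=(I+sB)(v-c\theta)+s(Zv+cB\theta-cX).
\]
By \eqref{B2} and \eqref{trans}, the last term has norm at most
$C\eta\n{v-c\theta}_\theta$. Since $I+sB\ge I$, we can fix $\eta$ so that
\begin{equation}\label{low}
\n{w-c\theta_1}_\theta\ge\tfrac12\n{(I+sB)(v-c\theta)}_\theta
\ge C^{-1}\n v_\theta .
\end{equation}
Thus $\psi_t$ is a local diffeomorphism homotopic to the identity, hence a
diffeomorphism, and (a) holds. For $t=1$ use $(I+\eta B)^2\ge4\eta B$ in
\eqref{low}, then \eqref{B}, then \eqref{trans} at $\lambda\theta$:
\[
\n{w-c\theta_1}_\theta\ge\sqrt{\eta/\lambda}\,
\n{\lambda v-c\lambda\theta}_{\lambda\theta}
\ge C^{-1}\lambda^{-1/2}\n{\lambda v}_{\lambda\theta}.
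\]
Together with \eqref{up}, this is (b).

For (c), fix $\theta_0$ on the sphere and take linear coordinates orthonormal for
$\n\cdot_{\theta_0}$. On the ball of radius $1/(C\lambda)$ about $\theta_0$,
Lemma~\ref{dual}(b),(d),(e) bounds the $C^2$ norms of $D^2\varphi_\theta$, of its
inverse, of $\lambda^2D^2\varphi_{\lambda\theta}$ and of $X$ by $\lambda^C$. By
Lemma~\ref{dual}(c), the quadratic form $q(\theta)=|\theta|^2/\rho^2$ and the
vector $\theta_0$ have bounded coefficients. Moreover
$dq_{\theta_0}(\theta_0)=2$. So, in a ball of radius $1/C$ about $\theta_0$, the
sphere $\{q=1\}$ is a graph with bounded $C^2$ norm. In this graph chart, within
distance $1/(C\lambda)$ of $\theta_0$, the metrics $\psi_1^*h_\rho$ and
$h_{\lambda\rho}$ have $C^1$ norm at most $\lambda^C$. They are bounded below by
$1/C$, by (a) and Lemma~\ref{dual}(d). This proves (c).
\end{proof}

\subsection*{Step 3: Folding a flat slab}

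\begin{lemm}\label{accordion}
Let $m\ge2$ and $a_1,\dots,a_{n-1}\in[1,m^n]$. There is a smooth isotopy
$(\Omega_t)_{0\le t\le1}$ of $\R^{n-1}_x\times\R_y$, with $\Omega_0=\mathrm{id}$
and $\Omega_t=\mathrm{id}$ on $\{|y|\ge1\}$, such that
\begin{enumerate}
\item[(a)] $D\Omega_t$, $(D\Omega_t)^{-1}$ and $\partial_t\Omega_t$ have Euclidean
norm at most $m^C$;
\item[(b)] on $\{|y|\le\frac12\}$, the map $\Omega_1$ has stretch in
$[C^{-1}m^{-(n-1)},C]$ from $\sum a_l^2dx_l^2+dy^2$ to the Euclidean metric.
\end{enumerate}
\end{lemm}

\begin{proof}
We begin in the plane, and write $\asymp$ for equivalence of metrics up to a
factor $C$. Bend the strip $Q=\R\times[-1,1]$ into a snake of period $2$, by an
embedding $\sigma$ such that
\[
\sigma(x,y)=\bigl(j-(-1)^jy/4,\ 4(-1)^j(x-j)\bigr)\qquad
(j\in\mathbb Z,\ |x-j|\le\tfrac14).
\]
The rest of $Q$ is sent to U-turns outside $Q$, which join these vertical pieces
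alternately above and below. Modulo the period, $\sigma$ is an
orientation-preserving embedding of an annulus in a cylinder, homotopic and hence
isotopic to the inclusion. By isotopy extension, $\sigma$ is the restriction of
the end of a periodic isotopy of $\R^2$, which starts at the identity and is
supported in $\{|y|<H\}$ for some $H>1$. We fix these objects once and for all.

Given $\mu\ge1$, let $\ell=1/(2H+\mu)$ and
$\sigma_\ell=\ell\,\sigma(\cdot/\ell)$. Fix an even bump function $\beta\ge0$ of
integral $1$, supported in $(-1,1)$. Let $v$ be an odd diffeomorphism of $\R$,
supported in $(-1,1)$, with
\[
v'(y)=1+\mu\beta(y/\ell)\qquad(|y|\le H\ell).
\]
Then $v(H\ell)=\frac12$, and we can take $1/C\le v'\le C$ elsewhere. The map
$V(x,y)=(x,v(y))$ lengthens the vertical pieces of the small snake and
translates its U-turns. So on $\{|y|\le\ell\}$
\[
(V\circ\sigma_\ell)^*(dx^2+dy^2)\asymp s(x)^2dx^2+dy^2,
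\]
where $s(x)=1+\mu\sum_j\beta(4(x-j\ell)/\ell)$. The function $s$ has period
$\ell$ and mean $1+\mu/4$. Define $u$ by $u(0)=0$ and $s(u(x))u'(x)=1+\mu/4$, so
that $u(x+\ell)=u(x)+\ell$. Put
\[
U(x,y)=\bigl(x+\zeta(y)(u(x)-x),\,y\bigr),\qquad W(x,y)=(x,w(y)).
\]
Here $0\le\zeta\le1$ is a fixed cutoff, supported in $(-1,1)$ and equal to $1$ on
$[-\frac12,\frac12]$. The diffeomorphism $w$ is supported in $(-1,1)$, equals
$2\ell y$ on $[-\frac12,\frac12]$, and satisfies $\ell\le w'\le C$.

The map $\omega_\mu=V\circ\sigma_\ell\circ U\circ W$ sends $\{|y|\le\frac12\}$
into itself, and on this strip
\begin{equation}\label{snake}
\omega_\mu^*(dx^2+dy^2)\asymp\mu^2dx^2+\mu^{-2}dy^2 .
\end{equation}
Join $U$, $V$ and $W$ to the identity by linear interpolation, and $\sigma_\ell$
by the rescaled fixed isotopy. This joins $\omega_\mu$ to the identity by an
isotopy supported in $\{|y|<1\}$, whose differential, inverse differential and
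velocity are at most $(2\mu)^C$.

Now put $\mu_l=\max(1,a_l/m^{n-1})\in[1,m]$ and $\pi_l=\mu_1\cdots\mu_{l-1}$. Let
$\omega^{(l)}$ be the map $\omega_{\mu_l}$, acting on the variables
$(\pi_lx_l,y)$ and fixing the others. By \eqref{snake}, on $\{|y|\le\frac12\}$,
\[
(\omega^{(l)})^*(dx_l^2+\pi_l^{-2}dy^2)\asymp
\mu_l^2dx_l^2+\pi_{l+1}^{-2}dy^2 .
\]
Hence $\Omega_1=\omega^{(1)}\circ\dots\circ\omega^{(n-1)}$ pulls the Euclidean
metric back to a metric equivalent to $\sum\mu_l^2dx_l^2+\pi_n^{-2}dy^2$ on this
slab. All the numbers $\mu_l/a_l$ and $1/\pi_n$ lie in $[m^{-(n-1)},1]$, which
gives (b). Composing the isotopies gives (a).
\end{proof}

\subsection*{Step 4: Folding a curved slab}

The model of Step~3 can only be used on small patches, and it has to be cut off
along their boundaries, where nothing is gained. We therefore fold $k$ times,
with different patches, so that each point is near a boundary only a bounded
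number of times.

\begin{prop}\label{fold}
Let $k\ge1$ be an integer, $m=2^k$, $M=m^k$ and $0<\delta\le1$. There is
$K=K(n,k,\delta)\in[1,m^C/\delta]$ with the following property. If $(g,g')$ is a
$\delta$-flat pair on $S$ with $g\le g'\le M^{2n}g$, there is a diffeomorphism
$\Phi$ of $S\times\R$, equal to the identity on $\{|y|\ge2\}$, which sends
$S\times[-1,1]$ into itself, and whose stretch from $K^2g'+dy^2$ to $K^2g+dy^2$
lies
\begin{enumerate}
\item[(a)] in $[M^{-C},M^C]$ everywhere;
\item[(b)] in $[m^{-C}M^{-(n-1)},m^C]$ on $S\times[-1,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $g'=g(L\,\cdot,\cdot)$ and $g_j=g(L^{j/k}\cdot,\cdot)$ for $0\le j\le k$.
Then $g_{j-1}\le g_j\le m^{2n}g_{j-1}$. The weighted geometric mean $g_j$ is
monotone and homogeneous in the pair $(g,g')$, by the L\"owner--Heinz
inequality. So in the charts given by flatness, each $g_j$ also lies between
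$\frac14$ and $4$ times its value at the centre. Distances on $S$ are taken for
$g$.

\emph{The patches.} Let $r_0=\delta/10$, and let $z_1,z_2,\dots$ be a maximal
$r_0$-separated set. For $1\le j\le k$ put
\[
r_j=r_0(1+j/k),\qquad W_j=\bigcup_i\{x:d(x,z_i)=r_j\},\qquad\tau=r_0/(4k).
\]
Let $P_{ij}$ be the set of $x\notin W_j$ for which $i$ is the least index with
$d(x,z_i)<r_j$. For each $j$, the $P_{ij}$ form a partition of $S\setminus W_j$
into open sets.

If $d(x,W_j)\le\tau$, then $|d(x,z_i)-r_j|\le\tau$ for some $z_i$ within $3r_0$ of
$x$. A given $z_i$ does this for at most one $j$. Comparing volumes in the chart
at $x$, there are at most $N_0=80^{n-1}$ such points $z_i$. Therefore
\begin{equation}\label{bad}
\#\{j:d(x,W_j)\le\tau\}\le N_0\qquad\text{for every }x\in S .
\end{equation}
Choose smooth functions $\chi_j\colon S\to[0,1]$ which vanish near $W_j$, equal
$1$ where $d(\cdot,W_j)\ge\tau/2$, and satisfy $|d\chi_j|_g\le4/\tau$.

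\emph{The $j$-th fold.} Let $b=m^C$ be the bound in Lemma~\ref{accordion}(a), and
set $K=16kb^2/\tau$. After a linear change of the chart at $z_i$, we have at
$z_i$
\[
K^2g_{j-1}=\sum dx_l^2,\qquad K^2g_j=\sum a_l^2dx_l^2,\qquad1\le a_l\le m^n.
\]
Take the corresponding isotopy $\Omega_t$. Let $\chi$ be the restriction of
$\chi_j$ to $P_{ij}$, read in this chart and extended by zero. It has compact
support in $P_{ij}$, and $|d\chi|\le8/(\tau K)\le1/(2b^2)$. For $0\le t\le1$, the
map
\begin{equation}\label{cut}
(x,y)\longmapsto\Omega_{t\chi(x)}(x,y)
\end{equation}
thus has Euclidean stretch in $[1/(2b),2b]$. It is the identity outside a compact
subset of $P_{ij}\times[-1,1]$. So it is a proper local diffeomorphism of $\R^n$,
hence a diffeomorphism, and it preserves $P_{ij}\times[-1,1]$.

For $t=1$ and varying $i$, the maps \eqref{cut} define a diffeomorphism
$\Theta_j$ of $S\times\R$. Letting $t$ vary shows that $\Theta_j$ moves the
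$S$-coordinate by at most $2b/K\le\tau/(4k)$. Fix a diffeomorphism $\iota$ of
$\R$, supported in $(-2,2)$ and equal to $y/2$ on $[-1,1]$. Set
\[
\Phi_j=\Theta_j\circ(\mathrm{id}\times\iota),\qquad
\Phi=\Phi_1\circ\dots\circ\Phi_k .
\]

\emph{The estimates.} Each $\Phi_j$ sends $S\times[-1,1]$ into itself. From
$K^2g_j+dy^2$ to $K^2g_{j-1}+dy^2$, its stretch is in $[m^{-C},m^C]$ everywhere,
which proves (a). At points with $d(x,W_j)>\tau/2$ and $|y|\le1$, its stretch is
in $[C^{-1}m^{-(n-1)},C]$ by Lemma~\ref{accordion}(b).

During the whole composition the $S$-coordinate moves by at most $\tau/4$. By
\eqref{bad}, along the orbit of a point of $S\times[-1,1]$ the better estimate
applies to all but at most $N_0$ of the factors. So the stretch of $\Phi$ there
is in
\[
\bigl[C^{-k}m^{-CN_0}m^{-(n-1)k},\ C^km^{CN_0}\bigr].
\]
Since $C^k=m^{\log_2C}$, this is (b).
\end{proof}

\subsection*{Step 5: Conclusion}

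Let $k\ge k_0(n)$ be a large integer, and put $m=2^k$, $M=m^k$ and
$\lambda=M^{2n}/C_1^2\ge2$. For each $i\ge0$, apply Lemma~\ref{match} with
$\rho=\lambda^i$, and call the isotopy $\psi_{i,t}$. The pair
\[
g=\psi_{i,1}^*h_{\lambda^i},\qquad g'=C_1h_{\lambda^{i+1}}
\]
satisfies $g\le g'\le M^{2n}g$, and is $\delta$-flat with $\delta=M^{-C}$
independent of $i$. Proposition~\ref{fold} gives one $K\le M^C$ and
diffeomorphisms $\Phi^{(i)}$. Write $G_i=K^2h_{\lambda^i}+dy^2$.

Fix a smooth function $\alpha\colon\R\to[0,1]$, equal to $0$ for $y\le-5/2$ and
to $1$ for $y\ge-2$. Fix a diffeomorphism $\xi\colon[-3,3]\to[-1,1]$ equal to
$y+2$ near $-3$. Define
\[
\Psi_i(u,y)=(\psi_{i,\alpha(y)}(u),y),\qquad E_i=\Psi_i\circ\Phi^{(i)},\qquad
T_i=E_i\circ(\mathrm{id}\times\xi).
\]
The map $E_i$ is a diffeomorphism of $S\times[-3,3]$, equal to the identity near
$y=-3$. For $G_i$ it has stretch in $[M^{-C},M^C]$, by Lemma~\ref{match}(a) and
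Proposition~\ref{fold}(a). The map $T_i$ embeds $S\times[-3,3]$ in itself. On
$S\times[-1,1]$ the map $\Psi_i$ is an isometry from $K^2g+dy^2$ to $G_i$. So by
Proposition~\ref{fold}(b), $T_i$ has stretch in $[m^{-C}M^{-(n-1)},m^C]$ from
$G_{i+1}$ to $G_i$.

Let $\Pi_i(u,y)=\lambda^{i+(y+3)/2}u$. It maps $S\times[-3,-1]$ onto the shell
$\{\lambda^i\le|\theta|\le\lambda^{i+1}\}$. Define $F\colon\R^n\to\R^n$ to be the
identity on the unit ball, and on the $i$-th shell by
\[
F\circ\Pi_i=\Pi_0\circ T_0\circ\dots\circ T_{i-1}\circ E_i .
\]
For $y$ close to $-3$ we have $T_i\circ E_{i+1}(u,y)=E_i(u,y+2)$ and
$E_0(u,y)=(u,y)$. So these formulas fit together smoothly. The sets
\[
U_i=\Pi_0\circ T_0\circ\dots\circ T_{i-1}(S\times[-3,3])
\]
are nested and miss the open unit ball. The half-open shell
$\Pi_i(S\times[-3,-1))$ is sent injectively into $U_i\setminus U_{i+1}$. Hence
$F$ is injective.

By \eqref{trans} and Lemma~\ref{dual}(d), on $S\times[-3,3]$ the map $\Pi_i$ has
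stretch in $[M^{-C},M^C]$ from $G_i$ to $\n\cdot_\theta$. By Lemma~\ref{dual}(c),
$\n\cdot_\theta$ is within a factor $M^C$ of the Euclidean norm on
$U_0=\{1\le|\theta|\le\lambda^3\}$. Identify $\cC$ with $\R^n$ by
Lemma~\ref{dual}(a). Then on $\{|\theta|\le\lambda^{N+1}\}$ the stretch of $F$,
from the Hilbert metric to the Euclidean metric, is in $[a,b]$, where
\[
a=M^{-C}\bigl(m^{-C}M^{-(n-1)}\bigr)^N,\qquad b=M^Cm^{CN}.
\]
This set contains $B(p,R+1)$ for an integer $N\le(2R+C)/\log\lambda$. Since
$\log M=k^2\log2$ and $\log\lambda=2n\log M-2\log C_1$,
\[
\log\frac ba\le N\bigl((n-1)\log M+Ck\bigr)+Ck^2
\le\frac{n-1}nR+C\Bigl(\frac Rk+k^2\Bigr).
\]

It remains to pass from stretch to distances. Let $x,x'\in B(p,R)$. The segment
$[x,x']$ stays in the ball, so $|F(x)-F(x')|\le b\,d_\cC(x,x')$. Suppose that
$|F(x)-F(x')|<a$. The Euclidean segment from $F(x)$ to $F(x')$ lifts through $F$,
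starting from $x$: any partial lift has length at most $|F(x)-F(x')|/a<1$, so it
stays in a compact subset of $B(p,R+1)$. By injectivity the lift ends at $x'$. In
all cases, therefore,
\[
|F(x)-F(x')|\ge a\min\bigl(1,d_\cC(x,x')\bigr)\ge\frac a{2R}\,d_\cC(x,x').
\]
So $D_\cC(p,R)\le2Rb/a$. The choice $k=\max(k_0,\lceil R^{1/3}\rceil)$ completes
the proof of Theorem~\ref{main}.\qed

\section{Proof of Proposition \ref{small}}

As in \cite{CV2}, the Euclidean structure comes from John's ellipsoid. We apply
it only after mapping the ball into a normed space, with a constant independent
of $n$.

Take $p$ as origin. For $x\in\cC$, let $u_x$ be the positive affine function
$\xi\mapsto1-\langle\xi,x\rangle$ on the polar body $\cC^\circ$, divided by its
maximum. With $\osc=\max-\min$, Birkhoff's form of the Hilbert distance is
\[
d_\cC(x,y)=\tfrac12\osc(\log u_x-\log u_y).
\]
Since $u_p=1$, we have $e^{-2R}\le u_x\le1$ for $x\in B(p,R)$. Since
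$\max u_x=\max u_y$, both terms in
\[
\osc(u_x-u_y)=\max(u_x-u_y)+\max(u_y-u_x)
\]
are nonnegative, and the same holds for the logarithms. The mean value theorem,
applied to each term, gives for $x,y\in B(p,R)$
\[
\tfrac12\osc(u_x-u_y)\le d_\cC(x,y)\le\tfrac12e^{2R}\osc(u_x-u_y).
\]
Now $\osc$ is a norm on the $n$-dimensional space of affine functions modulo
constants. By John's theorem it is within a factor $\sqrt n$ of a Euclidean norm.
This is the upper bound.

For the lower bound, take the centre of the cube $(-1,1)^n$, where the Finsler
norm is that of $\ell_\infty^n$. A bilipschitz embedding with constants $a,b$ is
differentiable at points $x$ arbitrarily close to the centre, and its
differential there has the same constants for $\n\cdot_{\cC,x}$. So $b/a$ is at
least the Banach--Mazur distance from $\ell_\infty^n$ to $\ell_2^n$, which is
$\sqrt n$.\qed

\section{The bottom of the spectrum vanishes only if a simplex is a projective
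limit}

We use the classical principle that a function with bounded gradient and positive
Laplacian gives an isoperimetric inequality. Our function is a Busemann function
of the space of positive definite matrices, composed with $x\mapsto D^2P_x$. This
map is known to be harmonic (see \cite{La} for $n=2$), and we include the short
computation. Laplacians on the affine sphere also underlie the entropy bound of
\cite{Th}. The point here is that a Busemann function attached to a
\emph{complete} flag gives a harmonic function only for the simplex.

Let $V$ be a proper cone, with the Riemannian metric $g=D^2P$. Let
$E_1\subset\dots\subset E_{n+1}=\R^{n+1}$ be a complete flag. In linear
coordinates adapted to the flag, with subscripts on $P$ denoting partial
derivatives, put
\[
u=\sum_{k=1}^n\log\det(P_{ab})_{a,b\le k},\qquad w=\Delta_gu .
\]
Another adapted basis changes $u$ by a constant.

\begin{lemm}\label{sub}
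We have $|du|_g\le C$ and $0\le w\le C$. The number $w(x)$ is a continuous,
$GL_{n+1}(\R)$-invariant function of $V$, $x$ and the flag. If $w\equiv0$, then
$V$ is the cone over a simplex.
\end{lemm}

\begin{proof}
Differentiating $\log\det D^2P=2P$ gives
\[
g^{ij}P_{ija}=2P_a,\qquad g^{ij}P_{ijab}=2P_{ab}+g^{ik}g^{jl}P_{ija}P_{klb}.
\]
Homogeneity gives $x^jP_{aj}=-P_a$ and $x^jP_{abj}=-2P_{ab}$. It follows that
$\Delta_g=g^{ij}\partial_i\partial_j+x^j\partial_j$ on functions, and then that
\[
\Delta_g(P_{ab})=g^{ik}g^{jl}P_{ija}P_{klb}.
\]
At a given point choose the adapted basis orthonormal for $g$. There
\[
\Delta_g\log\det(P_{ab})_{a,b\le k}
=\sum_{a\le k}\sum_{b,i}P_{abi}^2-\sum_{a,b\le k}\sum_iP_{abi}^2,
\]
so that
\begin{equation}\label{w}
\partial_iu=\sum_{k=1}^n\sum_{a\le k}P_{aai},\qquad
w=\sum_{k=1}^n\ \sum_{a\le k<b}\ \sum_iP_{abi}^2 .
\end{equation}
With \eqref{jets} and Theorem~\ref{CY}, this proves all but the last assertion.

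Suppose $w\equiv0$. At the chosen point, the numbers $P_{abi}$ with $a\le k<b$
are the derivatives of the nonconstant entries of the $g$-orthogonal projection
onto $E_k$. By \eqref{w}, all these projections are constant on $V$. So there is
a fixed basis in which $D^2P$ is diagonal everywhere. As $V$ is convex, $P_a$ and
$P_{aa}$ then depend only on the coordinate $x^a$. Since $P_{aa}$ is positive and
homogeneous of degree $-2$, the coordinate $x^a$ does not vanish on $V$. Thus $V$
lies in an open orthant, and homogeneity gives $P=c_0-\sum_ac_a\log|x^a|$. This
function is finite and continuous on the whole orthant, while $P\to\infty$ at
$\partial V$. Hence $V$ is the orthant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dicho}]
In the chart centred at $p$ used in Lemma~\ref{dual}, the ball $B(p,r)$ is convex
of Euclidean diameter at most $2\kappa$. By \eqref{K2} and \eqref{hilb}, the
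Hilbert norm on it is within a factor $Ce^{2r}$ of the Euclidean norm. So balls
of radius $r$ have volume bounded above and below, and satisfy an $L^1$
Poincar\'e inequality, with constants depending only on $n$ and $r$.

The test function $\min\bigl(1,(R+1-d_\cC(p,\cdot))_+\bigr)$ gives
\[
\mu_\cC(B(p,R+1))\ge(1+\lambda_1(\cC))\,\mu_\cC(B(p,R)).
\]
Taking $R=1$ shows $\lambda_1(\cC)\le C$. Iterating and using \eqref{vol}, we get
for every $\cC$
\begin{equation}\label{growth}
D_\cC(p,R)\ge(1+\lambda_1(\cC))^{R/n}/(CR)\qquad(R\ge1).
\end{equation}
By \cite{V1}, $I^\infty(\cC)=0$ if and only if $\lambda_1(\cC)=0$, so we need not
treat $I^\infty$ separately.

(1) Suppose projective images of $\cC$ converge to a simplex. On every compact
convex subset of the simplex, the ratio of their Finsler norms to that of the
simplex tends uniformly to $1$. So does the ratio of distances, since segments
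are geodesics. The Hilbert geometry of a simplex is isometric to a normed space
\cite{dlH}. John's theorem now gives $\inf_pD_\cC(p,R)\le\sqrt n$ for each $R$,
and \eqref{growth} forces $\lambda_1(\cC)=0$.

(2) Suppose no simplex is a projective limit of $\cC$. By \eqref{growth} it is
enough to prove $\lambda_1(\cC)>0$. Let $V$ be the cone over $\cC$, fix a flag,
and identify $\cC$ radially with $Y=\{P=0\}$. By \eqref{hilb} at the centre of
each chart, the metric $g|_Y$ is within a factor $C$ of the Hilbert metric. We
use it for gradients and integrals.

The map $(s,x)\mapsto e^sx$ is an isometry from $(n+1)ds^2+g|_Y$ to $g$, and
$u(e^sx)=u(x)-n(n+1)s$. So $w$ is constant along rays, and on $Y$ we have
$\Delta_Yu=w$ and $|\nabla u|\le C$. For every compactly supported Lipschitz
function $h\ge0$ on $Y$,
\begin{equation}\label{parts}
\int hw=-\int\langle\nabla h,\nabla u\rangle\le C\int|\nabla h| .
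\end{equation}

We claim that there are $r,c>0$ such that
\begin{equation}\label{mass}
\int_{B(p,r)}w\ge c\qquad\text{for all }p\in\cC .
\end{equation}
If not, there are points $p_j$ with $\int_{B(p_j,j)}w\to0$. By
Theorem~\ref{CY}(3), after passing to a subsequence, there are linear maps $L_j$
such that the pairs $(L_jV,L_jp_j)$ converge, and so do the images of the flag.
By the continuity in Lemma~\ref{sub}, the function $w$ of the limit cone and the
limit flag has integral zero on every ball. It therefore vanishes identically,
and the limit is the cone over a simplex. This contradiction proves
\eqref{mass}.

Let $C'$ denote constants depending on $n$, $r$ and $c$. Let $B=B(p,r)$, and let
$h_B$ be the mean of $h$ on $B$. By \eqref{mass}, the bound $w\le C$ and the
Poincar\'e inequality,
\[
c\,h_B\le\int_Bhw+C\int_B|h-h_B|\le\int_Bhw+C'\int_B|\nabla h| .
\]
Hence $\int_Bh\le C'\int_B(hw+|\nabla h|)$. Let $p$ run over a maximal
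$r$-separated set. The balls cover $\cC$, with bounded multiplicity by the volume
bounds above. Summing and using \eqref{parts}, we find
\[
\int h\le C'\int|\nabla h| .
\]
For $h=f^2$, the Cauchy--Schwarz inequality gives
$\int f^2\le4C'^2\int|\nabla f|^2$. Thus $\lambda_1(\cC)>0$.
\end{proof}

\begin{thebibliography}{BMMV}

\bibitem[AM]{AM} A.~Abdelkader and D.~M. Mount, \emph{Convex approximation and
the Hilbert geometry}, arXiv:2607.28885.

\bibitem[BMMV]{BMMV} R.~Babilon, J.~Matou\v sek, J.~Maxov\'a and P.~Valtr,
\emph{Low-distortion embeddings of trees}, J. Graph Algorithms Appl. \textbf{7}
(2003), 399--409.

\bibitem[BH]{BH} Y.~Benoist and D.~Hulin, \emph{Cubic differentials and finite
volume convex projective surfaces}, Geom. Topol. \textbf{17} (2013), 595--620.

\bibitem[Bz]{Bz} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines
et localement projectives}, Bull. Soc. Math. France \textbf{88} (1960), 229--332.

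\bibitem[Be]{Be} A.~Bernig, \emph{Hilbert geometry of polytopes}, Arch. Math.
\textbf{92} (2009), 314--324.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the
Monge--Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$},
Comm. Pure Appl. Math. \textbf{30} (1977), 41--68.

\bibitem[CV1]{CV1} B.~Colbois and C.~Vernicos, \emph{Bas du spectre et
delta-hyperbolicit\'e en g\'eom\'etrie de Hilbert plane}, Bull. Soc. Math. France
\textbf{134} (2006), 357--381.

\bibitem[CV2]{CV2} B.~Colbois and C.~Vernicos, \emph{Les g\'eom\'etries de
Hilbert sont \`a g\'eom\'etrie locale born\'ee}, Ann. Inst. Fourier \textbf{57}
(2007), 1359--1375.

\bibitem[dlH]{dlH} P.~de~la Harpe, \emph{On Hilbert's metric for simplices},
Geometric Group Theory, Vol.~1, Cambridge Univ. Press, 1993, 97--119.

\bibitem[Du]{Du} R.~M. Dudley, \emph{Metric entropy of some classes of sets with
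differentiable boundaries}, J. Approx. Theory \textbf{10} (1974), 227--236.

\bibitem[Hi]{Hi} R.~Hildebrand, \emph{Canonical barriers on convex cones}, Math.
Oper. Res. \textbf{39} (2014), 841--850.

\bibitem[La]{La} F.~Labourie, \emph{Flat projective structures on surfaces and
cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007),
1057--1099.

\bibitem[Na]{Na} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math.
\textbf{60} (1954), 383--396.

\bibitem[NN]{NN} Yu.~Nesterov and A.~Nemirovskii, \emph{Interior-Point Polynomial
Algorithms in Convex Programming}, SIAM, 1994.

\bibitem[Os]{Os} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's
problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem[Th]{Th} N.~Tholozan, \emph{Volume entropy of Hilbert metrics and length
spectrum of Hitchin representations into $\mathrm{PSL}(3,\R)$}, Duke Math. J.
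\textbf{166} (2017), 1377--1403.

\bibitem[V1]{V1} C.~Vernicos, \emph{Spectral radius and amenability in Hilbert
geometries}, Houston J. Math. \textbf{35} (2009); arXiv:0712.1464.

\bibitem[V2]{V2} C.~Vernicos, \emph{Lipschitz characterisation of polytopal
Hilbert geometries}, arXiv:0812.1032.

\bibitem[VW]{VW} C.~Vernicos and C.~Walsh, \emph{Flag-approximability of convex
bodies and volume growth of Hilbert geometries}, arXiv:1809.09471.

\end{thebibliography}

\end{document}
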